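\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Err}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Multi-block Bregman ADMM]{Multi-block Bregman ADMM for nonconvex composite problems: the exact range condition and a sharp penalty threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The convergence theory of multi-block ADMM for nonconvex nonsmooth problems usually requires one smooth block whose matrix covers the whole range of the constraint. Methods that avoid this requirement alter the iteration. We prove that the unaltered Bregman ADMM, with a fixed penalty, the full multiplier step and sufficiently strongly convex kernels, converges under a much weaker condition. Convex polyhedral blocks need no rank assumption, and the other nonsmooth blocks need only lie in the joint range of the smooth ones. We show that this condition is also necessary. In particular, the whole sequence converges linearly for every nonconvex quadratic program over a polytope. When there are no polyhedral blocks, we find the optimal threshold for the penalty parameter. It is governed by the weak convexity of the smooth term and not by its Lipschitz constant. Finally, we show that ``polyhedral'' cannot be replaced by ``convex'', even under Slater's condition.
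\end{abstract}

\maketitle

\section{Introduction}

Many models in imaging, statistics and distributed computation have the form
\begin{equation}\label{P}
\min\ F(x):=h(x)+\sum_{i=1}^N f_i(x_i)\qquad\text{s.t.}\quad Ax:=\sum_{i=1}^N A_ix_i=b,
\end{equation}
where $h$ is smooth and each $f_i:\R^{n_i}\to\R\cup\{+\infty\}$ is proper and lower semicontinuous. The augmented Lagrangian with penalty $\alpha>0$ is
\[
L_\alpha(x,p)=F(x)+\ip{p}{Ax-b}+\frac\alpha2\|Ax-b\|^2 .
\]
The Bregman alternating direction method of multipliers (BADMM) is the procedure
\begin{equation}\label{alg}
\left\{\begin{aligned}
x_i^{k+1}&\in\arg\min_{x_i}\ L_\alpha(x_{<i}^{k+1},x_i,x_{>i}^k,p^k)+\triangle_{\phi_i}(x_i,x_i^k),\quad i=1,\dots,N,\\
p^{k+1}&=p^k+\alpha(Ax^{k+1}-b),
\end{aligned}\right.
\end{equation}
where $\triangle_{\phi_i}$ is the Bregman distance of a convex kernel $\phi_i$. Without the Bregman terms it can diverge even when $N=3$ and $F=0$ \cite{chyy}.

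For nonconvex objectives, early convergence results appear in \cite{hlr,lp}. Wang, Cao and Xu \cite{wcx} proved convergence of \eqref{alg} for coercive subanalytic problems in which the last block is smooth, $A_N$ has full row rank and $\alpha$ is large. Wang, Yin and Zeng \cite{wyz} worked with the weaker \emph{last-block condition} $\im A\subseteq\im A_N$; see \cite{bn,yas} for proximal versions. These proofs bound $p^{k+1}-p^k$ through the optimality condition of the last block, so that $\alpha$ must exceed a multiple of the Lipschitz constant $\ell_h$ of $\nabla h$. For two blocks, the constraint $x_1=x_2$ and no Bregman terms, Themelis and Patrinos \cite{tp} obtained the tight bound $\alpha>\max(\ell_h,2\rho)$, where $\rho$ is the weak convexity modulus of $h$.

Less is known without the last-block condition. A proximal method of multipliers converges for smooth objectives \cite{hhz}. For polyhedral constraints, Zhang and Luo \cite{zl1,zl2} observed oscillation of the linearized method. They obtained stationarity of cluster points and complexity $O(\epsilon^{-2})$ by adding a slowly averaged auxiliary sequence and shortening the multiplier step. For convex $f_i$ with compact domains and a Slater point, the methods of \cite{km,mgms,mms} have complexity about $\epsilon^{-3}$. They increase the penalty, and they damp or skip multiplier updates.

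In this paper we determine the range condition that \eqref{alg} itself needs. Call block $i$ \emph{smooth} if $f_i=0$ and \emph{polyhedral} if $f_i$ is convex polyhedral. A \emph{general} block has an arbitrary $f_i$. Our condition is
\begin{equation}\label{range}
\im A_i\subseteq\sum_{j\ \mathrm{smooth}}\im A_j\qquad\text{for every general block }i.
\end{equation}
It does not involve the order of the blocks or the matrices of the polyhedral blocks. We prove the following.
\begin{itemize}
\item[(i)] Under \eqref{range} there are fixed parameters for which BADMM has complexity $O(\epsilon^{-2})$ from every starting point. For coercive Kurdyka--{\L}ojasiewicz problems the whole primal--dual sequence converges (Theorem~\ref{main1}).
\item[(ii)] If there are no polyhedral blocks and the kernels are Euclidean, every $\alpha>\rho/\sigma_C$ is admissible. Here $C$ collects the matrices of the smooth blocks and $\sigma_C$ is the least positive eigenvalue of $C^\top C$. Thus every $\alpha>0$ is admissible for convex $h$, however nonconvex the $f_i$ are (Theorem~\ref{main2}).
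\item[(iii)] Condition \eqref{range} is necessary, the threshold in (ii) is optimal, and polyhedral functions cannot be replaced by convex ones (Section~\ref{ex}).
\end{itemize}
Our class of problems contains that of \cite{wcx}, but the parameter regime is different: the kernels must have large moduli of strong convexity. Remark~\ref{large} shows that this cannot be avoided.

Instead of $L_\alpha$, our potential functions use a Bregman--Moreau envelope of the constrained problem. Envelopes serve as potentials in \cite{dd}, and together with a duality gap in \cite{zl1,zl2}. We combine these ideas with the primal--dual distance of the proximal method of multipliers \cite{r76}.

\section{Preliminaries}

\subsection{Subdifferentials}
We write $\widehat\partial$ and $\partial$ for the Fr\'echet and limiting subdifferentials; see \cite{rw} for their basic properties. Put
\[
\operatorname{res}(x,p)=\|Ax-b\|+\dist(-A^\top p,\partial F(x)).
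\]
The pair $(x,p)$ is a \emph{stationary point} of $L_\alpha$ if $\operatorname{res}(x,p)=0$.

We shall use the following perturbation estimate. Let $J$ be closed and $m$-strongly convex, and let $I$ be continuously differentiable. If $a$ minimizes $J$ and $a'$ minimizes $J+I$, then $-\nabla I(a')\in\partial J(a')$, and hence
\begin{equation}\label{pert}
m\|a'-a\|^2\le-\ip{\nabla I(a')}{a'-a}.
\end{equation}

\subsection{Kurdyka--{\L}ojasiewicz inequality}
A proper lower semicontinuous function $\Theta$ is a \emph{K-L function} if, for every $x^*\in\dom\Theta$, there are $\eta>0$ and a continuous concave $\varphi:[0,\eta)\to[0,\infty)$, of class $C^1$ on $(0,\eta)$ with $\varphi(0)=0$ and $\varphi'>0$, such that
\begin{equation}\label{kl}
\varphi'(\Theta(x)-\Theta(x^*))\,\dist(0,\partial\Theta(x))\ge1
\end{equation}
for all $x$ near $x^*$ with $0<\Theta(x)-\Theta(x^*)<\eta$. It has \emph{exponent} $1/2$ if $\varphi$ can be taken to be a multiple of $\sqrt t$. Lower semicontinuous semi-algebraic and subanalytic functions are K-L functions \cite{bdls}. The sum of a quadratic and a proper convex polyhedral function has exponent $1/2$ \cite{lp2}.

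\begin{lemma}[{\cite[Lemma 6]{bst}}]\label{unif}
If a K-L function is finite and constant on a compact set $\Omega$, then \eqref{kl} holds with a single pair $\eta,\varphi$ for all $x^*\in\Omega$ and all $x$ near $\Omega$ with $0<\Theta(x)-\Theta(x^*)<\eta$.
\end{lemma}

For exponent $1/2$, a finite covering shows that this $\varphi$ can again be a multiple of $\sqrt t$.

\subsection{Bregman distance}
Recall that $\triangle_\phi(a,a')=\phi(a)-\phi(a')-\ip{\nabla\phi(a')}{a-a'}$.

\begin{proposition}\label{breg}
Let $\phi$ be $\tau$-strongly convex with $\kappa\tau$-Lipschitz gradient. Put $d=a-a'$ and $s=\nabla\phi(a)-\nabla\phi(a')$. Then
\begin{itemize}
\item[(i)] $\frac\tau2\|d\|^2\le\triangle_\phi(a,a')\le\frac{\kappa\tau}2\|d\|^2$;
\item[(ii)] $\triangle_\phi(a,a')\ge\omega\ip sd$ with $\omega=\frac1{\kappa+1}$, and with $\omega=\frac12$ if $\phi$ is quadratic;
\item[(iii)] $\|s/\tau-\frac{\kappa+1}2d\|\le\frac{\kappa-1}2\|d\|$ and $\ip sd\ge\kappa^{-1/2}\|s\|\|d\|$;
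\item[(iv)] $\triangle_\phi(w,a)-\triangle_\phi(w,a')=-\triangle_\phi(a,a')+\ip s{a-w}$ for all $w$.
\end{itemize}
\end{proposition}

\begin{proof}
Parts (i) and (iv) are standard. Part (ii) follows from (i) and $\ip sd=\triangle_\phi(a,a')+\triangle_\phi(a',a)$. For (iii), note that $\phi/\tau-\frac{\kappa+1}4\|\cdot\|^2$ has a $\frac{\kappa-1}2$-Lipschitz gradient, and that $\ip sd$ is at least both $\tau\|d\|^2$ and $\|s\|^2/(\kappa\tau)$.
\end{proof}

\subsection{Polyhedral functions}
Let $g$ be proper, convex and polyhedral, and let $C$ be a matrix. On $\dom g$ the map $\partial g$ takes finitely many values $N_1,\dots,N_J$, all nonempty polyhedra. The same is true for the conjugate $g^*$, and the sum rule holds for polyhedral functions whose domains meet \cite[\S19, \S23]{roc}. Let $V_j=(N_j-N_j)^\perp$ and fix $\theta=\theta(g,C)>0$ with
\begin{equation}\label{theta}
\dist(a,V_j\cap\ker C)\le\theta\|Ca\|\qquad(a\in V_j,\ 1\le j\le J).
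\end{equation}
When $g$ is an indicator function, part (i) below is essentially the global error bound of Zhang and Luo \cite{zl2}, and we follow their idea of decomposing a segment.

\begin{lemma}\label{poly}
\begin{itemize}
\item[(i)] Let $\psi$ be $m$-strongly convex with $\ell$-Lipschitz gradient. For $c\in C(\dom g)$ let $W(c)$ minimize $\psi+g$ on $\{w:Cw=c\}$. Then $W$ is $\theta\sqrt{\ell/m}$-Lipschitz.
\item[(ii)] Given $b$, there are $\delta,\theta'>0$ with the following property. If $w\in\dom g$ and $\|Cw-b\|<\delta$, then some $w'$ satisfies $Cw'=b$, $\partial g(w)\subseteq\partial g(w')$ and $\|w'-w\|\le\theta'\|Cw-b\|$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $P_j=\{w:N_j\subseteq\partial g(w)\}=\bigcap_{n\in N_j}\partial g^*(n)$ is a polyhedron. For $w,w'\in P_j$ we have $\ip n{w-w'}=g(w)-g(w')$ for all $n\in N_j$, so $w-w'\in V_j$.

(i) By the optimality conditions, the convex set $C(\dom g)$ is the union of the sets
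\[
T_j=\{c:\ W(c)\in P_j,\ -\nabla\psi(W(c))\in N_j+\im C^\top\}.
\]
For $c,c'\in T_j$ put $d=W(c)-W(c')$ and $s=\nabla\psi(W(c))-\nabla\psi(W(c'))$. Then $d\in V_j$ and $s\perp V_j\cap\ker C$. Proposition \ref{breg}(iii) and \eqref{theta} give
\[
\sqrt{m/\ell}\,\|s\|\|d\|\le\ip sd\le\theta\|s\|\|c-c'\|.
\]
This is the required bound on $T_j$.

Each $T_j$ is closed. Indeed, if $T_j\ni c_k\to c$, then $W(c_k)$ is a Cauchy sequence. Its limit $w$ lies in $P_j$ and satisfies $Cw=c$, and $-\nabla\psi(w)$ lies in the polyhedron $N_j+\im C^\top$. Hence $w=W(c)$ and $c\in T_j$.

Now traverse a segment in $C(\dom g)$. Unless the current point is the end point, some $T_j$ contains it together with later points of the segment. Move to the last point of the segment in this $T_j$. No index is used twice, so we reach the end in at most $J$ moves. Adding the bounds for these moves proves (i).

(ii) Choose $\delta$ smaller than every positive number $\dist(b,CP_j)$. If $\partial g(w)=N_j$ and $\|Cw-b\|<\delta$, then $P_j\cap C^{-1}b\ne\emptyset$. Hoffman's bound \cite{hof} gives $\dist(w,P_j\cap C^{-1}b)\le\theta'\|Cw-b\|$ for $w\in P_j$, with one $\theta'$ for the finitely many such $j$.
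\end{proof}

\subsection{Basic assumptions}
Partition $\{1,\dots,N\}$ into sets $\mathcal S,\mathcal P,\mathcal G$, any of which may be empty. Let $y$ collect the blocks in $\mathcal G$ and $z$ those in $\mathcal S\cup\mathcal P$, so that
\[
F(x)=h(y,z)+f(y)+g(z),\qquad Ax=By+Cz.
\]
This grouping does not affect the order of the updates. Let $\Theta(x)=F(x)$ if $Ax=b$, and $\Theta(x)=+\infty$ otherwise.

\begin{assumption}\label{A1}
The data of problem \eqref{P} satisfy:
\begin{itemize}
\item[(a1)] $\nabla h$ is $\ell_h$-Lipschitz with $\ell_h>0$, and $\rho\in[0,\ell_h]$ is such that $h(y,\cdot)+\frac\rho2\|\cdot\|^2$ is convex for all $y$;
\item[(a2)] $f_i=0$ for $i\in\mathcal S$, and $f_i$ is convex polyhedral for $i\in\mathcal P$;
\item[(a3)] $\im A_i\subseteq\sum_{j\in\mathcal S}\im A_j$ for $i\in\mathcal G$;
\item[(a4)] $\inf\Theta$ is finite.
\end{itemize}
\end{assumption}

\begin{assumption}\label{A2}
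For $i\in\mathcal S\cup\mathcal P$, the kernel $\phi_i$ is $\tau$-strongly convex with $\kappa\tau$-Lipschitz gradient. For $i\in\mathcal G$, it is $\mu$-strongly convex with Lipschitz gradient.
\end{assumption}

The value $\rho=\ell_h$ is always allowed. The Euclidean kernel $\frac\tau2\|\cdot\|^2$ has $\kappa=1$. We write $\phi(z)=\sum_{i\notin\mathcal G}\phi_i(x_i)$, and we fix $\sigma_C>0$ with $\|Cz\|^2\ge\sigma_C\dist^2(z,\ker C)$ for all $z$.

By (a3) there is a matrix $R$, whose rows outside the smooth blocks vanish, such that
\begin{equation}\label{R}
B=CR,\qquad g(z+Ry)=g(z),\qquad R^\top n=0\ \text{ for all }n\in\partial g(z).
\end{equation}
Fix $(y^\circ,z^\circ)\in\dom\Theta$. The point $(y,z^\circ+R(y^\circ-y))$ is feasible for every $y$, so (a1) and (a4) show that $f$ has a quadratic minorant. Hence all subproblems in \eqref{alg} have solutions when $\tau$ and $\mu$ are large. Since $x^1\in\dom F$, we may assume that $x^0\in\dom F$.

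We say that a statement holds \emph{for large kernels} if there is $\tau_0$ such that, for each $\tau\ge\tau_0$, there is $\mu_0$ for which the statement holds for all $\mu\ge\mu_0$, all kernels satisfying Assumption~\ref{A2}, and all sequences generated by \eqref{alg}. Here $\tau_0$ depends only on the problem, $\alpha$ and $\kappa$, while $\mu_0$ may also depend on $\tau$. Neither depends on the starting point.

\section{Convergence Analysis}

Assumptions \ref{A1} and \ref{A2} are in force throughout this section, and $\tau\ge1$. The main results are stated in Subsection~\ref{mainres}.

We first fix the notation. Let $\gamma>\rho$ be a constant, chosen below independently of $\tau$ and $\mu$, and put $\lambda=\gamma/\tau$. For $x=(y,z)\in\dom F$ define
\[
\Phi_x(w)=F(y,w)+\lambda\triangle_\phi(w,z),\qquad M(x)=\min\{\Phi_x(w):By+Cw=b\}.
\]
The function $\Phi_x$ is the sum of $g$ and a $(\gamma-\rho)$-strongly convex function with $(\ell_h+\gamma\kappa)$-Lipschitz gradient. Let $w^k$ be the minimizer in $M(x^k)$, and put
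\[
\bar x^k=(y^k,w^k),\qquad r^k=Ax^k-b,\qquad D_k=\|x^{k+1}-x^k\|+\|z^{k+1}-w^k\|.
\]
When one step is considered, we omit the index $k$ and write $+$ for $k+1$. We set
\[
d=(d_y,d_z)=x^+-x,\qquad s=\nabla\phi(z^+)-\nabla\phi(z),\qquad u=z^+-w.
\]
Then
\begin{equation}\label{basic}
r=C(z-w),\qquad r^+=Cu+Bd_y,\qquad\|z-w\|\le D,\qquad\lambda\|s\|\le\gamma\kappa\|d_z\|.
\end{equation}

Constants in $O(\cdot)$ depend only on the problem, $\alpha$, $\kappa$ and $\gamma$. Those in $O_\tau(\cdot)$ may also depend on $\tau$. The symbol $\Err$ denotes any quantity of size
\[
O(\|d_z\|D+D^2/\tau)+O_\tau(\|d_y\|D).
\]
By Young's inequality,
\begin{equation}\label{absorb}
|\Err|\le O(\tau^{-1/2})\,(\tau\|d_z\|^2+D^2)+O_\tau(\|d_y\|^2).
\end{equation}

We say that the sequence has the \emph{descent property} if there are real numbers $E_k$ and $c>0$ such that
\begin{align}
\Theta(\bar x^k)\le E_k,\qquad cD_k^2&\le E_k-E_{k+1}&&\text{for all }k,\label{H1}\\
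c\,(E_k-\Theta(\bar x^k))&\le E_k-E_{k+1}&&\text{for all large }k.\label{H2}
\end{align}

\subsection{Some lemmas}

\begin{lemma}\label{L1}
There are vectors $\varepsilon_i=O(\|d\|)$ such that, for every $i$,
\begin{equation}\label{opt}
-\big(\nabla_ih(x^+)+A_i^\top p^++\nabla\phi_i(x_i^+)-\nabla\phi_i(x_i)+\varepsilon_i\big)\in\widehat\partial f_i(x_i^+).
\end{equation}
Moreover,
\begin{align}
B^\top p^+&=-R^\top\nabla_zh(x^+)+O_\tau(\|d\|),\label{Bp}\\
f(y^+)-f(y)&\le-\frac\mu2\|d_y\|^2-\ip{\nabla_yh(x^+)-R^\top\nabla_zh(x^+)}{d_y}+O_\tau(\|d_y\|D).\label{fy}
\end{align}
\end{lemma}

\begin{proof}
Let $H=h+\ip p{A\cdot-b}+\frac\alpha2\|A\cdot-b\|^2$. Its gradient is $(\ell_h+\alpha\|A\|^2)$-Lipschitz, and $\nabla H(x^+)=\nabla h(x^+)+A^\top p^+$. The points $(x_{<i}^+,x_i+td_i,x_{>i})$ with $0\le t\le1$ lie within $\|d\|$ of $x^+$. Thus Fermat's rule gives \eqref{opt}. Applying $R^\top$ to the $z$-part of \eqref{opt} and using \eqref{R}, we get \eqref{Bp}.

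For $i\in\mathcal G$, comparing $x_i^+$ with $x_i$ in the $i$th subproblem gives
\[
f_i(x_i^+)-f_i(x_i)\le-\frac\mu2\|d_i\|^2-\ip{\nabla_iH(x^+)}{d_i}+O(\|d\|\|d_i\|).
\]
Summing over $\mathcal G$ and inserting \eqref{Bp}, we obtain \eqref{fy}.
\end{proof}

To compare $\Phi_{x^+}$ with $\Phi_x$ we shift the variable by $Rd_y$. The shift preserves the constraint residual, because $By^++C(a-Rd_y)=By+Ca$. By \eqref{R} we have $\Phi_{x^+}(a-Rd_y)=\Phi_x(a)+I(a)$, where
\[
I(a)=f(y^+)-f(y)+h(y^+,a-Rd_y)-h(y,a)+\lambda\big[\triangle_\phi(a-Rd_y,z^+)-\triangle_\phi(a,z)\big].
\]

\begin{lemma}\label{L2}
We have $\nabla I(a)=-\lambda s+O(\|d_y\|)$ uniformly in $a$, and
\begin{equation}\label{env}
\frac{M(x^+)-M(x)}\lambda\le\frac{I(w)}\lambda\le-\frac\mu{2\lambda}\|d_y\|^2-\triangle_\phi(z^+,z)+\ip su+\Err.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $\nabla h$ is $\ell_h$-Lipschitz and $\lambda\nabla\phi$ is $\gamma\kappa$-Lipschitz. The point $w-Rd_y$ is feasible in $M(x^+)$, which gives the first inequality in \eqref{env}. Since $(y,w)$ and $(y^+,w-Rd_y)$ lie within $O(D)$ of $x^+$,
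\begin{align*}
h(y^+,w-Rd_y)-h(y,w)&=\ip{\nabla_yh(x^+)-R^\top\nabla_zh(x^+)}{d_y}+O(\|d_y\|D),\\
\triangle_\phi(w-Rd_y,z^+)-\triangle_\phi(w,z^+)&=O_\tau(\|d_y\|D).
\end{align*}
Now use \eqref{fy} and Proposition \ref{breg}(iv).
\end{proof}

The term $\ip su$ in \eqref{env} has no sign. The next two lemmas compensate for it in two different ways.

\begin{lemma}\label{L3}
If $\alpha>128\kappa^5\theta^2\ell_h$, then the descent property holds for large kernels.
\end{lemma}

\begin{proof}
Take $\gamma=2\ell_h$, so that $\gamma-\rho\ge\ell_h$. Put $t=1/(8\kappa^2)$ and $K=\theta\sqrt{3\kappa}$. Define
\begin{align*}
\Psi(x,q)&=\min_a\ \Phi_x(a)+\ip q{By+Ca-b},\qquad G(x,q)=M(x)-\Psi(x,q)\ge0,\\
E(x,p)&=M(x)+\min_q\Big\{\frac\lambda{2\alpha}\|p-q\|^2+t\,G(x,q)\Big\},
\end{align*}
and let $E_k=E(x^k,p^k)$. Clearly $E_k\ge M(x^k)\ge\Theta(\bar x^k)$.

Let $q$ be the minimizer in $E(x,p)$ and $\tilde w$ the minimizer in $\Psi(x,q)$. Put $\tilde r=By+C\tilde w-b$ and $\tilde u=z^+-\tilde w$. The concave function $\Psi(x,\cdot)$ is differentiable, with gradient $\tilde r$ at $q$. Also, $\tilde w$ minimizes $\Phi_x$ on $\{a:Ca=b-By+\tilde r\}$. The optimality of $q$ and Lemma \ref{poly}(i) therefore give
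\begin{equation}\label{pq}
p-q=-\frac{\alpha t}\lambda\,\tilde r,\qquad\|\tilde w-w\|\le K\|\tilde r\|.
\end{equation}
In this proof we replace $D$ by the larger number $\tilde D=D+\|\tilde r\|$ in the definition of $\Err$ and in \eqref{absorb}.

\emph{Step 1: the term $\ip su$.} By \eqref{opt} and \eqref{basic}, the function $\Phi_x+\ip q{C\cdot}$ has at $z^+$ a subgradient
\[
\zeta=-s-C^\top(p^+-q)+O(\|d\|).
\]
This function is minimized at $\tilde w$, so $\ip\zeta{\tilde u}\ge\ell_h\|\tilde u\|^2$. As $R^\top$ annihilates the subgradients of $g$, we also have $R^\top\zeta=O(\|\tilde u\|)$. Hence $B^\top(p^+-q)=O_\tau(\tilde D)$. Since $C\tilde u=r^+-\tilde r-Bd_y$ and $u=\tilde u+(\tilde w-w)$, we obtain
\begin{equation}\label{s1}
\ip su\le-\ell_h\|\tilde u\|^2-\ip{p^+-q}{r^+-\tilde r}+\kappa K\tau\|d_z\|\|\tilde r\|+\Err.
\end{equation}

\emph{Step 2: the multiplier.} From $p^+=p+\alpha r^+$ and \eqref{pq},
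\begin{equation}\label{s2}
\begin{split}
\frac{\|p^+-q\|^2-\|p-q\|^2}{2\alpha}-\ip{p^+-q}{r^+-\tilde r}
&=\ip{p-q}{\tilde r}+\alpha\ip{r^+}{\tilde r}-\frac\alpha2\|r^+\|^2\\
&\le-\Big(\frac{\alpha t}\lambda-\frac\alpha2\Big)\|\tilde r\|^2.
\end{split}
\end{equation}

\emph{Step 3: the duality gap.} Let $a'-Rd_y$ be the minimizer in $\Psi(x^+,q)$. Then $a'$ minimizes $\Phi_x+\ip q{C\cdot}+I$, and $\Psi(x^+,q)\ge\Psi(x,q)+I(a')$. By Lemma \ref{L2} we have $\|\nabla I\|\le\gamma\kappa\|d_z\|+O(\|d_y\|)$. Hence \eqref{pert} gives $\|a'-\tilde w\|\le2\kappa\|d_z\|+O(\|d_y\|)$. Together with \eqref{pq} this yields
\begin{equation}\label{s3}
\frac{G(x^+,q)-G(x,q)}\lambda\le\frac{I(w)-I(a')}\lambda\le\kappa\tau\|d_z\|\big(K\|\tilde r\|+2\kappa\|d_z\|\big)+\Err.
\end{equation}

\emph{Step 4: proof of \eqref{H1}.} We use $q$ as a trial point in $E(x^+,p^+)$, and we add \eqref{env}, \eqref{s1}, \eqref{s2} and $t$ times \eqref{s3}. Note that $\triangle_\phi(z^+,z)\ge\frac\tau2\|d_z\|^2$, that $2t\kappa^2=\frac14$, and that
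\[
(1+t)\kappa K\|d_z\|\|\tilde r\|\le\tfrac18\|d_z\|^2+8\kappa^3\theta^2\|\tilde r\|^2.
\]
The result is
\begin{align*}
\frac{E^+-E}\lambda\le{}&-\frac\mu{2\lambda}\|d_y\|^2-\frac\tau8\|d_z\|^2-\ell_h\|\tilde u\|^2\\
&-\Big[\tau\Big(\frac\alpha{16\kappa^2\ell_h}-8\kappa^3\theta^2\Big)-\frac\alpha2\Big]\|\tilde r\|^2+\Err.
\end{align*}
By the hypothesis on $\alpha$, the square bracket exceeds $1$ for large $\tau$. Recall also that $\|u\|\le\|\tilde u\|+K\|\tilde r\|$. By \eqref{absorb}, the term $\Err$ is absorbed if we take first $\tau$ and then $\mu$ large. Thus $E-E^+\ge c\tilde D^2$ for some $c>0$.

\emph{Step 5: proof of \eqref{H2}.} As $E_k\ge\inf\Theta$, Step 4 shows that $\tilde r\to0$ as $k\to\infty$. For large $k$ we apply Lemma \ref{poly}(ii) to $\tilde w+Ry$ and then subtract $Ry$. This gives $w'$ with
\[
By+Cw'=b,\qquad\partial g(\tilde w)\subseteq\partial g(w'),\qquad\|w'-\tilde w\|\le\theta'\|\tilde r\|.
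\]
In particular $g(w')-g(\tilde w)=\ip n{w'-\tilde w}$ for every $n\in\partial g(\tilde w)$. By the optimality of $\tilde w$, the first-order terms cancel when the objective in $\Psi(x,q)$ is expanded from $\tilde w$ to $w'$. Hence
\[
M(x)\le\Phi_x(w')\le\Psi(x,q)+\frac{\ell_h+\gamma\kappa}2\|w'-\tilde w\|^2,
\]
so $G(x,q)=O(\|\tilde r\|^2)$. With \eqref{pq} we conclude that
\[
E-\Theta(\bar x)=\lambda\triangle_\phi(w,z)+\frac\lambda{2\alpha}\|p-q\|^2+tG(x,q)=O_\tau(\tilde D^2).
\]
By Step 4, this gives \eqref{H2} after decreasing $c$.
\end{proof}

\begin{lemma}\label{L4}
Let $\mathcal P=\emptyset$. Take $\omega=1/(\kappa+1)$, or take $\omega=1/2$ and admit only quadratic $\phi$. If
\begin{equation}\label{sharp}
\Big(\frac12+\omega\Big)\alpha\sigma_C>\frac{(\kappa+1)^2}{4\kappa}\,\rho,
\end{equation}
then the descent property holds for large kernels.
\end{lemma}

\begin{proof}
Put $\vartheta=\frac{\kappa-1}{\kappa+1}$, so that $1-\vartheta^2=4\kappa/(\kappa+1)^2$. Choose $\beta\in(0,\omega)$ such that $\nu:=(\frac12+\beta)\alpha\sigma_C$ satisfies $\nu(1-\vartheta^2)>\rho$. Take $\gamma=4\nu/(\kappa+1)$; then $\gamma>\rho$.

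Let $\Pi$ be the orthogonal projection onto $\ker C$, and let $\dagger$ denote the pseudo-inverse. At each iterate define
\[
e=(C^\top)^\dagger\big(\nabla_zh(y,w)+C^\top p\big)\in\im C,\qquad
E=M(x)+\lambda\Big(\frac{\|e\|^2}{2\alpha}-\beta\ip er\Big).
\]
The last bracket is at least $-\frac\alpha2\|r\|^2$. Moreover $M(x)\ge\Theta(\bar x)+\frac\gamma2\|z-w\|^2$. By \eqref{basic} it follows that $E\ge\Theta(\bar x)$ once $\tau\ge\alpha\|C\|^2$.

\emph{Step 1: the point $w$ moves slowly.} Put
\[
\xi=\frac{\nabla\phi(z^+)-\nabla\phi(w)}\tau,\qquad v=\nabla_zh(y,z^+)-\nabla_zh(y,w)+\gamma\Pi\xi=O(\|u\|).
\]
The optimality of $w$ means that $\Pi\nabla_zh(y,w)=\gamma\Pi\xi-\lambda\Pi s$. We also have $C^\top e=\nabla_zh(y,w)-\Pi\nabla_zh(y,w)+C^\top p$. Since $g=0$, the $z$-part of \eqref{opt} becomes
\begin{equation}\label{S}
s+v+C^\top(e+\alpha r^+)=O(\|d\|).
\end{equation}
As $r^+=O(D)$, we deduce that
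\begin{equation}\label{S2}
\Pi s=O(D),\qquad s+C^\top e=O(D),\qquad e=O(\tau\|d_z\|+D).
\end{equation}
The point $w^++Rd_y$ minimizes $\Phi_x+I$ on $\{a:By+Ca=b\}$, and $w^++Rd_y-w\in\ker C$. Therefore \eqref{pert} and Lemma \ref{L2} give $w^+-w=O(\|\Pi s\|/\tau+\|d_y\|)$. Because $r^+\in\im C$, it follows that
\begin{equation}\label{S3}
e^+=e+\alpha r^++O(D/\tau+\|d_y\|).
\end{equation}

\emph{Step 2: the change in $E$.} From \eqref{basic} and \eqref{S}--\eqref{S3},
\begin{align*}
\ip su&=-\ip vu-\ip{e+\alpha r^+}{r^+}+\Err,\\
\frac{\|e^+\|^2-\|e\|^2}{2\alpha}&=\ip{e+\alpha r^+}{r^+}-\frac\alpha2\|r^+\|^2+\Err,\\
\ip{e^+}{r^+}-\ip er&=\ip{e^+-e}{r^+}+\ip e{Cd_z+Bd_y}=\alpha\|r^+\|^2-\ip s{d_z}+\Err.
\end{align*}
We insert these into \eqref{env} and use Proposition \ref{breg}(ii) and $\ip s{d_z}\ge\tau\|d_z\|^2$. This gives
\[
\frac{E^+-E}\lambda\le-\frac\mu{2\lambda}\|d_y\|^2-(\omega-\beta)\tau\|d_z\|^2-Q+\Err,
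\]
where $Q=(\frac12+\beta)\alpha\|Cu\|^2+\ip vu$.

\emph{Step 3: $Q$ is positive.} By the definition of $\sigma_C$, condition (a1) and Proposition \ref{breg}(iii),
\begin{align*}
Q&\ge\nu\big(\|u\|^2-\|\Pi u\|^2\big)-\rho\|u\|^2+2\nu\big(\|\Pi u\|^2-\vartheta\|\Pi u\|\|u\|\big)\\
&=\nu\big(\|\Pi u\|-\vartheta\|u\|\big)^2+\big(\nu(1-\vartheta^2)-\rho\big)\|u\|^2.
\end{align*}
Taking first $\tau$ and then $\mu$ large in \eqref{absorb}, we obtain \eqref{H1}. Finally, \eqref{basic} and \eqref{S2} give $E-\Theta(\bar x)=O_\tau(D^2)$, which proves \eqref{H2}.
\end{proof}

From now on the kernels are fixed, and all constants may depend on them.

\begin{lemma}\label{L5}
For $k\ge1$,
\[
\operatorname{res}(x^k,p^k)=O(D_{k-1}),\qquad\dist(0,\partial\Theta(\bar x^k))=O(D_{k-1}+D_k).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{opt} and \eqref{basic}. By the optimality of $w^k$, there are $n\in\partial g(w^k)$ and $q$ with
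\[
n+\nabla_zh(\bar x^k)+C^\top q=O(D_k).
\]
Applying $R^\top$ and comparing with \eqref{Bp}, we get $B^\top(q-p^k)=O(D_{k-1}+D_k)$. By \eqref{opt}, some $n'\in\widehat\partial f(y^k)$ therefore satisfies
\[
n'+\nabla_yh(\bar x^k)+B^\top q=O(D_{k-1}+D_k).
\]
Since $\bar x^k$ is feasible, the vector $(n',n)+\nabla h(\bar x^k)+A^\top q$ belongs to $\widehat\partial\Theta(\bar x^k)$.
\end{proof}

\subsection{Convergence of the whole sequence}
We adapt the argument of \cite{abs,bst}. The K-L inequality is applied only to $\Theta$, so nothing further is required of the kernels.

\begin{theorem}\label{T1}
Suppose that the descent property holds. Then $\sum_{k\ge1}\operatorname{res}(x^k,p^k)^2<\infty$. If moreover $\Theta$ is a K-L function and $\{x^k\}$ is bounded, then
\[
\sum_k\big(\|x^{k+1}-x^k\|+\|p^{k+1}-p^k\|\big)<\infty,
\]
and $(x^k,p^k)$ converges to a stationary point of $L_\alpha$. The convergence is R-linear if $\Theta$ has exponent $1/2$.
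\end{theorem}

\begin{proof}
By \eqref{H1} and (a4), $E_k$ decreases to a finite limit $E_*$. Put $\delta_k=(E_k-E_{k+1})^{1/2}$. Then $\sum\delta_k^2<\infty$ and $D_k=O(\delta_k)$, so Lemma \ref{L5} gives the first claim. By \eqref{H2}, $\Theta(\bar x^k)\to E_*$.

Now let $\{x^k\}$ be bounded. The sequences $\{x^k\}$ and $\{\bar x^k\}$ have the same compact cluster set $\Omega$, and its points are feasible. Let $x^{k_j}\to x^*$. Then also $x^{k_j-1}\to x^*$. For $i\in\mathcal G$, the vectors $A_i^\top p^k$ are bounded by \eqref{Bp}. Comparing $x_i^{k_j}$ with $x_i^*$ in the subproblem that defines $x_i^{k_j}$, we therefore get $\limsup_jf_i(x_i^{k_j})\le f_i(x_i^*)$. By lower semicontinuity, $f(y^{k_j})\to f(y^*)$. Since $g$ is continuous on its closed domain, both $F(x^{k_j})$ and $\Theta(\bar x^{k_j})$ tend to $\Theta(x^*)$. Hence $\Theta=E_*$ on $\Omega$.

Let $\varphi$ be given by Lemma \ref{unif}, and put $a_k=E_k-E_*$. If some $a_k$ vanishes, then $\delta_k=0$ from that index on. Suppose that all $a_k$ are positive. By Lemma \ref{L5} and \eqref{H2}, there is $K>0$ such that, for large $k$,
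\[
\dist(0,\partial\Theta(\bar x^k))\le K(\delta_{k-1}+\delta_k),\qquad E_k-\Theta(\bar x^k)\le\tfrac12K^2\delta_k^2.
\]
If $\Theta(\bar x^k)-E_*\ge a_k/2$, then \eqref{kl} and concavity give $K\varphi'(a_k/2)(\delta_{k-1}+\delta_k)\ge1$. Otherwise $a_k\le K^2\delta_k^2$. In both cases the concave function $\chi(t)=2K(\varphi(t/2)+\sqrt t)$ satisfies
\begin{equation}\label{chi}
\chi'(a_k)(\delta_{k-1}+\delta_k)\ge1.
\end{equation}
It follows that $\delta_k^2\le(\delta_{k-1}+\delta_k)(\chi(a_k)-\chi(a_{k+1}))$, and hence
\[
\delta_k\le\tfrac14(\delta_{k-1}+\delta_k)+\chi(a_k)-\chi(a_{k+1}).
\]
Summation gives $\sum\delta_k<\infty$.

Both $x^{k+1}-x^k$ and $p^{k+1}-p^k=\alpha r^{k+1}$ are $O(\delta_k)$. Thus the sequence has finite length and a limit $(x^*,p^*)$. This limit is stationary because $F(x^k)\to F(x^*)$ and $\operatorname{res}(x^k,p^k)\to0$.

For exponent $1/2$, \eqref{chi} gives $a_{k+1}\le a_k\le K'(a_{k-1}-a_{k+1})$ for a constant $K'$. Then $a_k$ and $\delta_k$ decay geometrically.
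\end{proof}

\subsection{Boundedness}
Coercivity is needed only on the feasible set.

\begin{proposition}\label{bdd}
If the descent property holds and $\Theta$ is coercive, then $\{x^k\}$ is bounded.
\end{proposition}

\begin{proof}
By \eqref{H1} we have $\Theta(\bar x^k)\le E_0$ and $\|x^k-\bar x^k\|\le D_k\to0$.
\end{proof}

\subsection{Main results}\label{mainres}
Lemma \ref{L3}, Theorem \ref{T1} and Proposition \ref{bdd} together prove the following.

\begin{theorem}\label{main1}
Let Assumption \ref{A1} hold, let $\kappa\ge1$, and let $\theta=\theta(g,C)$ be as in \eqref{theta}. Suppose that
\[
\alpha>128\,\kappa^5\theta^2\ell_h .
\]
Then, for large kernels and from every starting point, procedure \eqref{alg} has the following properties.
\begin{itemize}
\item[(i)] $\sum_{k\ge1}\operatorname{res}(x^k,p^k)^2<\infty$. In particular, a residual below $\epsilon$ is reached within $O(\epsilon^{-2})$ iterations.
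\item[(ii)] Let $\Theta$ be a K-L function, and let either $\Theta$ be coercive or $\{x^k\}$ be bounded. Then $\{(x^k,p^k)\}$ has finite length and converges to a stationary point of $L_\alpha$.
\item[(iii)] If in (ii) the exponent of $\Theta$ is $1/2$, the convergence is R-linear.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main2}
Let Assumption \ref{A1} hold with $\mathcal P=\emptyset$. Then the conclusions of Theorem \ref{main1} hold whenever
\[
\alpha>\frac{\kappa\rho}{\sigma_C}.
\]
If the kernels of the smooth blocks are quadratic, they hold whenever
\[
\alpha>\frac{(\kappa+1)^2}{4\kappa}\cdot\frac\rho{\sigma_C}.
\]
\end{theorem}

\begin{proof}
Use Lemma \ref{L4} in place of Lemma \ref{L3}. For $\omega=\frac12$, condition \eqref{sharp} is the second bound. For $\omega=\frac1{\kappa+1}$ it reads $\alpha\sigma_C>\frac{(\kappa+1)^3}{2\kappa(\kappa+3)}\rho$. This fraction is at most $\kappa$, because $3\kappa+1\le\kappa^3+3\kappa^2$.
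\end{proof}

\begin{remark}
We record three special cases.

(i) \emph{A smooth last block.} The problems in \cite{wcx} have $\mathcal S=\{N\}$, $\mathcal P=\emptyset$ and $A_N$ surjective. The bound on $\alpha$ given there is at least $4\ell_h/\sigma_C$. With Euclidean kernels, Theorem \ref{main2} replaces it by $\rho/\sigma_C$. It also dispenses with the hypotheses of \cite{wcx} on $h-\beta_0\|\nabla h\|^2$. In the low-rank plus sparse model studied there, $h$ is convex, so every $\alpha>0$ is admissible.

(ii) \emph{No rank assumption.} If $\mathcal G=\emptyset$, then (a3) is void. This covers a smooth nonconvex function with blockwise linear inequalities and $\ell_1$, $\ell_\infty$ or hinge terms. It also covers the SCAD and MCP penalties, which differ from a multiple of the $\ell_1$ norm by a function with Lipschitz gradient. No smooth block, Slater point or strict complementarity is needed, and the set of multipliers may be unbounded.

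(iii) \emph{Quadratic programs.} Let $h$ be quadratic, let each $f_i$ be the indicator of a polyhedron, and let the feasible set be nonempty and bounded. Then $\Theta$ is coercive and has exponent $1/2$. Thus $(x^k,p^k)$ converges R-linearly, for any number of blocks and any matrices $A_i$.
\end{remark}

\begin{remark}\label{large}
Large kernels cannot be dispensed with. The example in \cite{chyy} has $F=0$ and an invertible $3\times3$ matrix $A$, so it satisfies Assumption \ref{A1} and $\Theta$ is coercive. With kernels $\frac\tau2x_i^2$, the iteration is linear in $(x,p/\alpha)$, and its matrix depends continuously on $\tau/\alpha$. Its spectral radius exceeds $1$ at $\tau=0$ by \cite{chyy}, and hence also for small $\tau/\alpha$. We have not optimized $\tau_0$, $\mu_0$ or the factor $128\kappa^5$.
\end{remark}

\section{Demonstration examples}\label{ex}

We give three constructions which show that the hypotheses above cannot be relaxed. In all of them $b=0$, and $\Theta$ is semi-algebraic and coercive with finite infimum.

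\medskip\noindent
(a) \textbf{The range condition.} Together with Theorem \ref{main1}, the next result shows that (a3) characterizes the matrices for which BADMM can always be made to converge.

\begin{proposition}
Let matrices $A_i$ and a partition $\mathcal S,\mathcal P,\mathcal G$ violate (a3). Then there are $h$ and $f_i$ satisfying (a1), (a2) and (a4) such that $L_\alpha$ has a stationary point, but $\inf_{k\ge1}\|Ax^k\|>0$. This holds for every $\alpha>0$, all convex kernels with Lipschitz gradient, and every starting point.
\end{proposition}

\begin{proof}
There are $i\in\mathcal G$ and $q$ such that $A_j^\top q=0$ for all $j\in\mathcal S$ and $a=A_i^\top q$ is a unit vector. Let $h=\frac12\|\cdot\|^2$ and $f_i(x_i)=\big||\ip a{x_i}|-1\big|$. For the other $j\in\mathcal P\cup\mathcal G$, let $f_j$ be the indicator of $\{0\}$. Since $-a\in\partial f_i(0)$, the pair $(0,q)$ is stationary. Moreover $\ip q{Ax^k}=\ip a{x_i^k}$ for $k\ge1$.

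The smooth part of the $i$th subproblem has a $\Lambda$-Lipschitz gradient, with $\Lambda\ge1$ independent of $k$. Put $t=1/(2\Lambda)$ and suppose that $|\ip a{x_i^k}|\le t/2$. Then
\[
f_i(x_i^k+ta)+f_i(x_i^k-ta)-2f_i(x_i^k)=2|\ip a{x_i^k}|-2t\le-t.
\]
The same second difference of the smooth part is at most $\Lambda t^2=t/2$. This contradicts the minimality of $x_i^k$. Hence $|\ip q{Ax^k}|>t/2$ for all $k\ge1$.
\end{proof}

\noindent
(b) \textbf{The penalty threshold.} A single smooth block shows that the second bound in Theorem \ref{main2} is optimal for every $\kappa$. It also shows that no choice of kernel gives a general bound below $\rho/\sigma_C$.

\begin{proposition}
Let $\alpha,\rho,\sigma>0$ and $\kappa\ge1$. In each of the following cases there is a problem with one smooth block, $\sigma_C=\sigma$ and a $\rho$-weakly convex quadratic $h$, which has the stated property.
\begin{itemize}
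\item[(i)] If $\alpha\sigma\le\rho$: for every strongly convex kernel with Lipschitz gradient, \eqref{alg} fails to converge from almost every starting point.
\item[(ii)] If $\alpha\sigma<\frac{(\kappa+1)^2}{4\kappa}\rho$: for every $\tau>0$, \eqref{alg} with $\phi(z)=\frac\tau2(z_1^2+\kappa z_2^2)$ generates a nonconvergent sequence.
\end{itemize}
\end{proposition}

\begin{proof}
(i) On $\R$ take $C=\sqrt\sigma$ and $h(z)=-\frac{\alpha\sigma}2z^2$. In the variables $\xi=\phi'(z)$ and $p$, the iteration is
\[
\xi^+=\xi-\sqrt\sigma\,p,\qquad p^+=p+\alpha\sqrt\sigma\,(\phi')^{-1}(\xi^+).
\]
It is a composition of two shears, so it preserves area. It has exactly one fixed point. The starting points whose orbits stay within $\epsilon$ of that point from time $k$ on form a set of area at most $\pi\epsilon^2$, and these sets increase with $k$. Letting $k\to\infty$ and then $\epsilon\to0$, we see that convergent orbits start in a null set. As $\phi'$ is bi-Lipschitz, the same holds in the variables $(z,p)$.

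(ii) Let $\Sigma=\operatorname{diag}(1,\kappa)$, $e=(\sqrt\kappa,1)^\top$ and $c=\sqrt\sigma\,\Sigma e/\|\Sigma e\|$. Take $C=c^\top$ and
\[
h(z)=-\frac\alpha2\ip cz^2+\frac\Lambda2\dist^2(z,\R e).
\]
We have $\alpha\ip ce^2=\frac{4\kappa\alpha\sigma}{(\kappa+1)^2}\|e\|^2<\rho\|e\|^2$. Hence $h+\frac\rho2\|\cdot\|^2$ is convex for large $\Lambda$. If $z\in\R e$, then $z^+=z-p\,\Sigma^{-1}c/\tau\in\R e$. On this line, $r=\ip cz$ and $p$ obey
\[
r^+=r-\tau^{-1}\ip c{\Sigma^{-1}c}\,p,\qquad p^+=p+\alpha r^+.
\]
This linear map has determinant $1$. Therefore some orbit does not tend to $0$, which is its only fixed point.
\end{proof}

\noindent
(c) \textbf{Convex blocks that are not polyhedral.} It is natural to hope that Theorem \ref{main1} extends to convex $f_i$ with compact domains under Slater's condition, which is the setting of \cite{km,mgms,mms}. This is false, already for one block.

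\begin{proposition}
There is a problem \eqref{P} with $N=1$ and the following properties. The gradient $\nabla h$ is Lipschitz. The function $f_1$ is convex and Lipschitz on its domain, which is a closed ball centred at a feasible point. For every $\alpha\ge2$ and every $\tau>\ell_h$, procedure \eqref{alg} with $\phi_1=\frac\tau2\|\cdot\|^2$ generates a bounded sequence along which $\|Ax^k-b\|$ is a positive constant.
\end{proposition}

\begin{proof}
Identify $\R^2$ with $\mathbb C$. Let $x=(u,v,e)\in\R\times\mathbb C\times\mathbb C$, with the constraint $e=0$, and put $a(u)=u\sqrt{1+u^2}$. On the closed unit ball define
\[
f_1(x)=|e-uv|+\tfrac12(u^2+|v|^2),\qquad h(x)=-\tfrac12(u^2+|v|^2)-\tfrac12a(u)|v|^2.
\]
Outside the ball set $f_1=+\infty$, and extend $h$ by means of a compactly supported semi-algebraic $C^2$ cut-off. Then $\nabla h$ is Lipschitz and $\ell_h\ge1$. On the ball, $f_1$ is the maximum over $|\nu|\le1$ of the convex quadratics $\ip\nu{e-uv}+\frac12(u^2+|v|^2)$. So $f_1$ is convex, and every such $\nu$ yields a subgradient at points where $e=uv$.

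For $\tau>\ell_h$ the subproblem in \eqref{alg} is strongly convex. Consider interior points $x^k=(u,v^k,e^k)$ with $u$ constant and $e^k=uv^k$. The sequence $(x^k,p^k)$ is generated by \eqref{alg} provided that $p^k-p^{k-1}=\alpha e^k$ and, for some $|\nu^k|\le1$,
\begin{equation}\label{orbit}
\begin{aligned}
\ip{\nu^k}{v^k}+\tfrac12a'(u)|v^k|^2&=0,\\
-u\nu^k-a(u)v^k+\tau(v^k-v^{k-1})&=0,\\
\nu^k+p^k+\tau(e^k-e^{k-1})&=0.
\end{aligned}
\end{equation}

Take $u=(\alpha^2-1)^{-1/2}<1$. Then
\[
1+u^2=\alpha^2u^2,\qquad a(u)=\alpha u^2,\qquad a'(u)=\alpha u+u/\alpha.
\]
Let $\zeta$ be a root of $\alpha\tau\zeta^2-\zeta+1=0$. It is not real, so $2\operatorname{Re}\zeta=|\zeta|^2=1/(\alpha\tau)$, and hence $|1-\zeta|=1$. Put
\[
v^k=\epsilon(1-\zeta)^{-k},\qquad p^k=\frac{\alpha u}\zeta\,v^k,\qquad\nu^k=\frac{\tau\zeta-\alpha u^2}u\,v^k.
\]
For small $\epsilon>0$ the points $x^k$ are interior and $|\nu^k|\le1$. Since $v^k-v^{k-1}=\zeta v^k$, the multiplier update and the second equation in \eqref{orbit} hold. The left sides of the first and third equations equal
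\[
\frac{1+u^2-\alpha^2u^2}{2\alpha u}\,\epsilon^2\qquad\text{and}\qquad\frac{\alpha u}\zeta\,(\alpha\tau\zeta^2-\zeta+1)\,v^k,
\]
and both vanish. Finally, $|e^k|=u\epsilon$ for all $k$.
\end{proof}

\end{document}
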